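\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Alternating bumps without nondegeneracy]{Alternating sign multibump solutions in expanding tubes without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $-\Delta u+\lambda u=f(u)$ with zero boundary values in the tube of radius $1$ around the dilation $R\Gamma$ of a compact manifold $\Gamma$. The function $f$ need not be odd. When $\Gamma$ is a curve, Ackermann, Clapp and Pacella found solutions with a fixed number $n$ of bumps of alternating signs, provided that the limit problem has nondegenerate solutions. We remove this hypothesis for subcritical $f$ with $uf(u)>2F(u)$, and we reach the optimal range $n\le cR$. The solutions have exactly $n$ nodal domains.

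When $\Gamma$ has higher dimension we construct alternating chains of bumps along any simple nondegenerate closed geodesic, again allowing the limit problem to be degenerate.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma\subset\R^N$ be a compact submanifold of dimension $m$, $1\le m<N$. Let $\Omega_R$ be the union of the open normal unit balls of $R\Gamma$ at its interior points. We look for sign changing solutions of
\begin{equation}\label{P}
-\Delta u+\lambda u=f(u)\ \text{ in }\Omega_R,\qquad u=0\ \text{ on }\partial\Omega_R,
\end{equation}
for large $R$. If $m=1$, $\Gamma$ is the image of a simple curve $\gamma\in C^3([0,\ell],\R^N)$, parametrized by arc length. It is either open-ended, or closed with $\dot\gamma(0)=\dot\gamma(\ell)$. If $m\ge2$, $\Gamma$ is smooth, orientable and without boundary.

Let $B$ be the unit ball of $\R^{N-m}$ and $\LL:=\R^m\times B$, with points $(\xi,\eta)$. The limit problem is
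\begin{equation}\label{L}
-\Delta U+\lambda U=f(U),\qquad U\in H^1_0(\LL).
\end{equation}
Let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of $B$. Put $F(u):=\int_0^uf$ and $p_S:=(N+2)/(N-2)$, with $p_S:=\infty$ if $N=2$. We always assume:
\begin{enumerate}
\item[(H1)] $\mu^2:=\lambda+\lambda_1>0$.
\item[(H2)] $f\in C^1(\R)$ and $|f'(u)|\le C(|u|^{p_1-1}+|u|^{p_2-1})$ with $1<p_1\le p_2<p_S$.
\item[(H3)] $uf(u)>0$ for $u\ne0$.
\end{enumerate}
For each sign $\sigma=\pm$ we shall require \emph{one} of the following conditions.
\begin{enumerate}
\item[(N)] Problem \eqref{L} has a solution $U^\sigma$ of sign $\sigma$ at which the kernel of the linearization has dimension $m$.
\item[(S)] $uf(u)>2F(u)$ for $\sigma u>0$, and $\lim_{\sigma u\to\infty}2F(u)/u^2>\mu^2$.
\item[(A)] $uf(u)\ge\theta_0F(u)$ for $\sigma u>0$, with $\theta_0>2$. Moreover, $f$ is $C^\infty$ for $\sigma u>0$, and $|f^{(k)}(u)|\le C_k|u|^{p_1-k}$ for $0<\sigma u\le1$ and all $k$.
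\end{enumerate}
The first half of (S) says that $F(u)/u^2$ increases strictly with $|u|$. Given this, and $m=1$, the second half is \emph{equivalent} to the existence of a solution of \eqref{L} of sign $\sigma$; see Section~\ref{s:limit}. Both (S) and (A) hold for $f(u)=a_+\max\{u,0\}^p-a_-\max\{-u,0\}^q$ with $a_\pm>0$ and all $p,q\in(1,p_S)$. Condition (S) also allows asymptotically linear $f$, and $f(u)/|u|$ need not be monotone.

A solution of \eqref{L} of one sign has a translate that depends only on $|\xi|$ and $|\eta|$. We call this translate \emph{centered}. Under (N) we center $U^\sigma$ and set $K^\sigma:=\{U^\sigma\}$. Otherwise $K^\sigma$ is the nonempty compact set of centered solutions of sign $\sigma$ given by Proposition~\ref{ground}. For a centered $U$, extended by zero, and $x\in R\Gamma$, let $U_x$ be the image of $U$ under a rigid motion that takes $0$ to $x$ and $\R^m\times\{0\}$ to the tangent space at $x$. We say that $u$ has \emph{bumps of signs $\sigma_1,\dots,\sigma_n$ at $x_1,\dots,x_n$, up to $\eps$}, if there are $U^i\in K^{\sigma_i}$ with
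\begin{equation}\label{close}
\Bigl\|u-\sum_{i=1}^nU^i_{x_i}\Bigr\|_{L^\infty(\R^N)}+\frac1{\sqrt n}\Bigl\|u-\sum_{i=1}^nU^i_{x_i}\Bigr\|_{H^1(\R^N)}\le\eps .
\end{equation}

If $m=1$ we identify the points of $R\Gamma$ with their arc length parameters $x_1<\dots<x_n$ and define the \emph{gaps} $d_j:=x_{j+1}-x_j$. For a closed curve $1\le j\le n$ and $x_{n+1}:=x_1+\ell R$. For an open-ended curve $0\le j\le n$, and we use the mirror images $x_0:=-x_1$ and $x_{n+1}:=2\ell R-x_n$. In both cases $\min d_j\le\ell R/n\le\max d_j$.

\begin{theorem}\label{T1}
Let $m=1$. Assume \emph{(H1)--(H3)} and, for each sign, either \emph{(N)} or \emph{(S)}. There is $C>0$, and for each $\eps>0$ there is $\Lambda>0$, with the following property. Let $n\ge1$, with $n$ even if $\Gamma$ is closed, and let $\sigma_1,\dots,\sigma_n$ be alternating signs. Then for every
\[
R\ge\Lambda n
\]
problem \eqref{P} has a solution with bumps of these signs at points $x_1<\dots<x_n$, up to $\eps$. It has exactly $n$ nodal domains, and
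\begin{equation}\label{gaps}
d_j\ge\min\{\ell R/n,\ \mu^{-1}\log R\}-C\qquad\text{for all }j.
\end{equation}
\end{theorem}

The linear dependence on $n$ is optimal, since $R\Gamma$ has no room for more than $O(R)$ separated bumps. When the bumps are numerous, their signs and spacing are forced.

\begin{theorem}\label{T2}
Under the same assumptions there are $\eps_0,C>0$ such that the following holds. Let a solution of \eqref{P} have $n$ bumps of arbitrary signs, up to $\eps_0$, with all gaps at least $1/\eps_0$. If $\ell R/n\le\mu^{-1}\log R-C$, then $|d_j-\ell R/n|\le C$ for all $j$. Moreover, either the signs alternate, or $\Gamma$ is closed and all signs are equal.
\end{theorem}

In higher dimensions a geodesic takes the place of the curve. A closed geodesic is \emph{nondegenerate} if it has no nontrivial periodic normal Jacobi field.

\begin{theorem}\label{T3}
Let $m\ge2$, and let $\gamma$ be a simple nondegenerate closed geodesic of $\Gamma$, of length $\ell$. Assume \emph{(H1)--(H3)} and, for each sign, either \emph{(N)} or \emph{(A)}. For each $\eps>0$ there is $d_*>0$, and for each $d^*>d_*$ there is $R_0$, with the following property. If $R\ge R_0$, $n$ is even and $d_*\le\ell R/n\le d^*$, then \eqref{P} has a solution with bumps of alternating signs at points $x_1,\dots,x_n\in R\Gamma$, up to $\eps$. Their mutual distances exceed $1/\eps$, and $|x_i/R-\gamma(\theta+i\ell/n)|\le\eps$ for some $\theta$ and all $i$.
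\end{theorem}

Every closed surface, and every closed manifold that is not simply connected, has a simple closed geodesic. So Theorem~\ref{T3} applies to these manifolds, if they are orientable, whenever the induced metric is bumpy.

Ackermann, Clapp and Pacella \cite[Theorems~1.1 and~1.2]{ACP} obtained alternating solutions for curves, for each fixed $n$ and $R\ge R_n$. They assumed (N) for both signs, which is their hypothesis (H5), and stronger regularity of $f$. Theorem~\ref{T1} contains both of their theorems. Hypothesis (N) is hard to verify: for pure powers they rely on Dancer's result \cite{Da}, which gives it for almost every value of a parameter. Theorem~\ref{T1} covers all subcritical powers and all $\lambda>-\lambda_1$.

Positive multibump solutions were constructed in \cite{DY,ACP0} under nondegeneracy. Byeon and Tanaka \cite{BT} removed that assumption for positive solutions and $f(u)=u^p$. Sign changing multibump solutions for $m\ge2$ were left open in \cite{ACP}. Chains of spikes occur in other problems, along segments in \cite{AMW}, and with alternating signs along a boundary geodesic of a symmetric domain in \cite{DP}.

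Two questions remain unanswered here. We do not know whether the mere existence of solutions of \eqref{L} suffices in Theorem~\ref{T1} when $uf(u)>2F(u)$ fails. And in Theorem~\ref{T3} the number of bumps grows with $R$; we do not treat a fixed number for $m\ge2$.

Our reduction keeps finitely many shape parameters for each bump. The remaining variables are eliminated by convexity, as in Amann and Zehnder \cite{AZ}, after a penalization in the spirit of del Pino and Felmer \cite{DF}. As in \cite{ACP}, the repulsion between bumps of opposite signs is what confines their positions. An expansion of the energy would not detect it, because the shapes may be degenerate and the errors add up over $n$ bumps. We measure it instead by the flux of momentum between neighboring bumps. Along a curve this flux is constant up to $O(1/R)$, whatever $n$ is.

Section~\ref{s:prel} deals with the geometry and the limit problem. In Section~\ref{s:grad} we define the reduced energy and estimate its gradient. The theorems are proved in Section~\ref{s:proof}.

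\section{Preliminaries}\label{s:prel}

Constants never depend on $n$, $R$ or the positions of the bumps. We write
\[
Q(v,w):=\int(\nabla v\cdot\nabla w+\lambda vw),\qquad Q(v):=Q(v,v),\qquad J(v):=\tfrac12Q(v)-\int F(v),
\]
both on $\Omega_R$ and on $\LL$.

\subsection{Geometric tools}

If $m=1$, choose an orthonormal normal frame $\mathsf n_k\in C^2([0,\ell])$, with equal values at $0$ and $\ell$ if $\gamma$ is closed. We use the coordinates $(\xi,\eta)\mapsto R\gamma(\xi/R)+\sum\eta_k\mathsf n_k(\xi/R)$ on $\Omega_R$. The Euclidean metric $G$ satisfies
\begin{equation}\label{G1}
G=I+O(R^{-1}),\qquad\partial_\xi G=O(R^{-2}),
\end{equation}
apart from one possible jump of size $O(R^{-1})$ where the curve closes.

If $m\ge2$, let $p=(s,\zeta)$, $s\in\R/\ell\mathbb Z$, $\zeta\in\R^{m-1}$, $|\zeta|<\rho_0$, be Fermi coordinates on $\Gamma$ around the geodesic, built from a periodic orthonormal frame. The metric $g$ of $\Gamma$ satisfies $g(s,0)=I$. The normal bundle of $\Gamma$ is trivial over this neighborhood, by orientability. We obtain coordinates $(\xi,\eta)$, $\xi=Rp$, on a part of $\Omega_R$, with
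\begin{equation}\label{G2}
G=g(\xi/R)\oplus I+O(R^{-1}),\qquad\partial_\xi G=R^{-1}(\partial g)(\xi/R)\oplus0+O(R^{-2}).
\end{equation}

In both cases the Poincar\'e inequality on the normal balls gives
\begin{equation}\label{coer}
Q(v)\ge(\mu^2-C/R)\int v^2\qquad\text{for }v\in H^1_0(\Omega_R).
\end{equation}
The boundary is uniformly $C^{1,1}$, after local reflection in the flat ends if there are any. So local $W^{2,p}$ estimates hold up to the boundary, uniformly in $R$.

We identify points of $R\Gamma$ with their coordinates $\xi$. A configuration $X=(x_1,\dots,x_n)$ is \emph{$\delta$-admissible} if $R\ge1/\delta$, the mutual Euclidean distances are at least $1/\delta$, and on each set $\{|\xi-x_i|<1/(4\delta)\}\times B$ the coordinate map is defined and is $\delta$-close in $W^{1,\infty}$ to a rigid motion. For any given $\delta$ this holds if $R$ and the spacing are large and, when $m\ge2$, the points $x_i/R$ are close to $\gamma$.

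\subsection{The linear operator}

Fix numbers
\[
\mu/2<\nu<\nu_1<\mu<\nu'<\min\{p_1\nu,\sqrt{\lambda+\lambda_2}\},\qquad\kappa:=(\mu^2-\nu_1^2)/4 .
\]
For Lipschitz weights $\psi$ we use Agmon's identity
\begin{equation}\label{agmon}
Q(v,e^{2\psi}v)=Q(e^\psi v)-\int|\nabla\psi|^2e^{2\psi}v^2 .
\end{equation}
Suppose that $w$ is bounded and Lipschitz on $\LL$, vanishes on $\partial\LL$, and solves $(-\Delta+\lambda)w=h_0+\operatorname{div}h$. The choice $\psi=-\nu|\xi-\xi_0|$ gives
\begin{equation}\label{ul}
\|w\|_{H^1(\{|\xi-\xi_0|<2\}\times B)}\le C(\|h_0\|_\infty+\|h\|_\infty)\qquad\text{for all }\xi_0 .
\end{equation}

Let $\cG$ be the Dirichlet inverse of $-\Delta+\lambda$ on $\LL$, and $\vartheta>0$ the $L^2$-normalized first eigenfunction of $B$. Let $W$ be the decaying fundamental solution of $-\Delta+\mu^2$ in $\R^m$. Then $W(r)=(c_m+o(1))r^{(1-m)/2}e^{-\mu r}$ with $c_m>0$.

\begin{lemma}\label{tail}
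Let $|q|\le e^{-\nu'|\xi|}$ and $v=\cG q$. For unit vectors $\omega$ put $A_q(\omega):=\int_\LL qe^{\mu\omega\cdot\xi}\vartheta$. At $\xi=r\omega$, as $r\to\infty$,
\[
W(r)^{-1}(v,\nabla_\xi v,\nabla_\eta v)=A_q(\omega)\,(\vartheta,-\mu\vartheta\omega,\nabla\vartheta)+o(1),
\]
uniformly in $q$, $\omega$ and $\eta$.
\end{lemma}

\begin{proof}
Write $v=a(\xi)\vartheta+w$ with $w(\xi,\cdot)\perp\vartheta$. On such functions $Q(w)\ge(\lambda+\lambda_2)\int w^2$. So \eqref{agmon}, with truncations of $\psi=\nu''|\xi|$ and $\mu<\nu''<\nu'$, gives $\|e^{\nu''|\xi|}w\|_2\le C$.

Next, $a=W*\int_Bq\vartheta$. For $|\xi-\xi'|\ge1$ the quotient $W(|\xi-\xi'|)/W(r)$ is bounded by $C(1+|\xi'|)^me^{\mu|\xi'|}$, and it approaches $e^{\mu\omega\cdot\xi'}$ locally uniformly in $\xi'$. The region $|\xi-\xi'|<1$ contributes $O(e^{-\nu'r})$ to the convolution. Hence $a=W(r)(A_q(\omega)+o(1))$.

The functions $A_q$ are equicontinuous. Thus $W(r)^{-1}v(\xi+\xi',\eta)-A_q(\omega)e^{-\mu\omega\cdot\xi'}\vartheta$ tends to $0$ in $L^2_{\rm loc}$ as a function of $(\xi',\eta)$. Its image under $-\Delta+\lambda$ tends to $0$ locally uniformly. Elliptic estimates complete the proof.
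\end{proof}

The \emph{stress} of a function $u$ on $\LL$ is the matrix
\[
S(\xi):=\int_B\Bigl[\bigl(\tfrac12|\nabla u|^2+\tfrac\lambda2u^2-F(u)\bigr)I-\nabla_\xi u\otimes\nabla_\xi u\Bigr]d\eta .
\]
Integration by parts gives, for vector fields $V(\xi)$,
\begin{equation}\label{div}
\int S:\nabla V\,d\xi=-\int_\LL(-\Delta u+\lambda u-f(u))\,V\cdot\nabla_\xi u .
\end{equation}

Consider two points with $x_2-x_1=D\omega$, $|\omega|=1$, and midpoint $\bar x$. Let $|(\xi-\bar x)\cdot\omega|\le1$ and $|\xi-\bar x|\le D^{2/3}$, and put $W_i:=W(|\xi-x_i|)$. Then $W_1\asymp W_2$. Suppose that $|q_i|\le Ce^{-\nu'|\xi|}$, and that $u=\sum_{i=1}^2(\cG q_i)(\cdot-x_i)$ up to an error which, together with its gradient, is $o(W_1)$ at $\xi$. Put $a_1:=A_{q_1}(\omega)W_1$ and $a_2:=A_{q_2}(-\omega)W_2$. By Lemma~\ref{tail}, to leading order as $D\to\infty$ we have $u=(a_1+a_2)\vartheta$ and $\nabla_\xi u=-\mu(a_1-a_2)\vartheta\omega$. Therefore
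\begin{equation}\label{neck}
S(\xi)\omega=\tfrac{\mu^2}2\bigl[(a_1+a_2)^2-(a_1-a_2)^2\bigr]\omega+o(W_1W_2)=2\mu^2a_1a_2\,\omega+o(W_1W_2).
\end{equation}

\subsection{The limit problem}\label{s:limit}

We discuss positive solutions. For negative ones replace $f(u)$ by $-f(-u)$.

A positive solution $U$ of \eqref{L} and its gradient decay exponentially. After a translation it depends only on $|\xi|$ and $|\eta|$, and decreases strictly in both. This is the standard conclusion of the method of moving planes, see \cite[Theorem~1.2]{BCN} and \cite[Theorem~6.2]{BN}; the method applies for every $m$ because $|f'(U)|<\mu^2$ outside a compact set. The function $\partial_{\xi_1}U$ changes sign and lies in the kernel of $J''(U)$. By the strong maximum principle it cannot minimize this form, so $J''(U)$ has a negative direction.

Put $\mathcal E(v):=\int_B(\frac12|\nabla v|^2+\frac\lambda2v^2-F(v))$. If $m=1$, then \eqref{div} gives $S\equiv0$. For centered $U$ this means
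\begin{equation}\label{ham}
\mathcal E(U(\xi,\cdot))=\tfrac12\int_BU_\xi^2\,d\eta,\qquad\mathcal E(U(0,\cdot))=0,\qquad J(U)=\int_\LL U_\xi^2 .
\end{equation}
In particular $\int_B2F(U(0,\cdot))\ge\mu^2\int_BU(0,\cdot)^2$. So the second half of (S) is necessary for existence when the first half holds. Sufficiency is part of the next proposition.

Fix $\delta_0\in(0,1)$ and $f_0\in C^1(\R)$ with $f_0=f$ on $[-\delta_0,\delta_0]$ and $|f_0'|\le\kappa$. The following description of the mountain pass set uses ideas of Hofer \cite{Ho} and of Pucci and Serrin \cite{PS}.

\begin{proposition}\label{ground}
Assume \emph{(A)}, or \emph{(S)} and $m=1$, for the positive sign. There are a nonempty compact set $K^+\subset H^1_0(\LL)$ of centered positive solutions of \eqref{L}, all of the same energy $c$, a $C^2$ functional $\hat J$ on $H^1_0(\LL)$, and disjoint open sets $\cA,\cB$ with union $\{\hat J<c\}$, such that:
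\begin{enumerate}
\item[(a)] $\hat J(u)=J(u)$ if $-\delta_0\le u\le1+\max_{K^+}\|U\|_\infty$.
\item[(b)] $\overline\cA\cap\overline\cB$ is the set of translates of elements of $K^+$.
\item[(c)] If $w(t)$ is a $C^1$ curve with $w(0)=U\in K^+$ and $J''(U)[\dot w(0),\dot w(0)]<0$, then for small $t>0$ one of $w(\pm t)$ lies in $\cA$ and the other in $\cB$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\hat f=f_0$ for $u\le0$. For $u\ge0$ let $\hat f=f$ under (A). Under (S) let $\hat f(u)=f(u)+\max\{u-M,0\}^p$, where $p_2<p<p_S$ and $M$ is chosen in Step 4. Let $\hat F$ and $\hat J$ be the corresponding primitive and functional. In this proof $\mathcal E$ is formed with $\hat F$. The function $P(u):=\frac12u\hat f(u)-\hat F(u)$ is positive for $u>0$, and for every $\eps>0$
\begin{equation}\label{PP}
u\hat f(u)\le\eps u^2+C_\eps P(u)\qquad\text{for }u\ge0 .
\end{equation}
Let $c>0$ be the infimum of $\max\hat J$ over all paths from $0$ to $\{\hat J<0\}$. By the second half of (S), $J(v)<0$ for some $v\ge0$. Since $\hat J\le J$ on the segment from $0$ to $v$, the level $c$ is bounded independently of $M$. Nontrivial critical points of $\hat J$ are positive, as one sees by testing with the negative part.

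\emph{Step 1: $c\le\hat J(U)$ for every centered positive critical point $U$.} We use paths like those in \cite{JT}. Let $m=1$. By \eqref{ham}, the path $U(|\xi|+t,\eta)$, $\infty\ge t\ge0$, joins $0$ to $U$ with energy at most $\hat J(U)$. Continue along a segment to $(1+\eps)U$, and then along $(1+\eps)U(\max\{|\xi|-t,0\},\eta)$, $t\ge0$. On this last piece the energy decreases to $-\infty$, because $\mathcal E((1+\eps)U(0,\cdot))<0$. Now let $\eps\to0$.

If $m\ge2$, write $\hat J(\theta U(\xi/t,\eta))=\theta^2(t^{m-2}\mathsf a+t^m\mathsf b(\theta))$. Here $\mathsf b$ is strictly decreasing and bounded on $(0,2]$, and $(m-2)\mathsf a+m\mathsf b(1)=0$ by \eqref{div}. So $t^{m-2}\mathsf a+t^m\mathsf b(1)\le\hat J(U)$ for all $t$. Let $\theta$ run from $0$ to $1+\eps$ with $t=\eps$, and then let $t\to\infty$. The energy tends to $-\infty$ and never exceeds $\hat J(U)+O(\eps)$.

\emph{Step 2: Palais--Smale sequences $u_k$ at level $c$ are compact up to translations.} The negative parts tend to $0$, so we may assume $u_k\ge0$. Since $\int P(u_k)=\hat J(u_k)-\frac12\hat J'(u_k)u_k$, inequality \eqref{PP} shows that $u_k$ is bounded. It cannot vanish in the sense of Lions, because $c>0$. So a translated subsequence converges weakly and a.e.\ to a positive critical point $U$. By Fatou's lemma and Step 1,
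\[
c=\lim\int P(u_k)\ge\int P(U)=\hat J(U)\ge c .
\]
Hence $P(u_k)\to P(U)$ in $L^1$. By \eqref{PP} and local compactness, $\int u_k\hat f(u_k)\to\int U\hat f(U)$. Thus $Q(u_k)\to Q(U)$, and the convergence is strong.

\emph{Step 3: the sets $\cA$ and $\cB$.} Let $\cA$ be the component of $\{\hat J<c\}$ containing $0$, and $\cB$ the union of the other components. Both are translation invariant, and $\{\hat J<0\}\subset\cB$. Points of $\overline\cA\cap\overline\cB$ have energy $c$. They are critical, since near a regular point at level $c$ the set $\{\hat J<c\}$ is locally connected.

Suppose that $\overline\cA\cap\overline\cB=\emptyset$. The critical set $\mathcal K$ at level $c$ lies in $\overline\cA\cup\overline\cB$, since each of its points has a negative direction. By Step 2, for small $r$ the union of $\cA$ with the open $r$-neighborhood of $\mathcal K\cap\overline\cA$ is disjoint from the corresponding set for $\cB$. By Step 2 and the deformation lemma, some path from $0$ to $\{\hat J<0\}$ lies in the union of these two open sets. This is impossible.

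Let $K^+$ be the set of centered elements of $\overline\cA\cap\overline\cB$. It is nonempty and, by Step 2, compact. Indeed, convergence of solutions in $H^1$ implies uniform convergence, hence convergence of their maximum points. This gives (b).

To prove (c), put $v:=\dot w(0)$. Choose $t_0>0$ and a ball $\mathcal V$ around $U$ such that, for $u\in\mathcal V$, the function $t\mapsto\hat J(u+tv)$ is strictly concave on $[-t_0,t_0]$ and less than $c$ at $\pm t_0$. By concavity, each $u\in\mathcal V$ with $\hat J(u)<c$ is joined within $\{\hat J<c\}$ to one of the balls $\mathcal V\pm t_0v$. As $\mathcal V$ meets both $\cA$ and $\cB$, one of these balls lies in $\cA$ and the other in $\cB$. The same is then true of the points $U\pm tv$ for $0<t\le t_0$. For small $t$ the segment from $U\pm tv$ to $w(\pm t)$ lies in $\{\hat J<c\}$, by Taylor's formula.

\emph{Step 4: under \emph{(S)}, the elements $U$ of $K^+$ are bounded independently of $M$.} The argument is modeled on \cite{FLN}, and all its constants are independent of $M$. We have $\hat f(u)\ge\kappa_1u-C$ for $u\ge0$, with $\kappa_1>\mu^2$. Choose $r$ with $\mu^2+(\pi/2r)^2<\kappa_1$, and test the equation with $\varphi=\cos(\pi\xi/2r)\vartheta$ on $|\xi|<r$. This gives $\int U\varphi\le C$. Since $\int U_\xi^2=c$, it follows that $\int_BU(0,\cdot)\vartheta\le C$. By monotonicity $U\le C$ for $|\eta|\ge1/2$. Hence $|\nabla U|\le C$ on $\partial\LL$.

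Let $\chi(\xi)$ be a cutoff function equal to $1$ on $[-1,1]$. The Pohozaev identity for the field $(0,\chi^2\eta)$, combined with \eqref{ham}, reads
\[
\int\chi^2|\nabla_\eta U|^2=(N-1)\int\chi^2U_\xi^2-2\int\chi\chi'U_\xi\,\eta\cdot\nabla_\eta U+\frac12\int_{\partial\LL}\chi^2|\nabla U|^2 .
\]
So $U$ is bounded in $H^1((-1,1)\times B)$. Since $|\hat f(u)|\le C(u+u^p)$ with $p<p_S$, local regularity gives $\max U=U(0)\le C$. Take $M\ge C+2$. Then $K^+$ consists of solutions of \eqref{L}, and (a) holds.
\end{proof}

\section{The reduced energy and the asymptotics of its gradient}\label{s:grad}

\subsection{Prescribing local moments}

The set $K:=K^+\cup K^-$ is compact in $H^1\cap C^1(\overline\LL)$. We change $f(u)$ for $|u|>1+\max_K\|U\|_\infty$ so that $f'$ is bounded. Choose $r_0$ such that $|U|<\delta_0/2$ for $|\xi|\ge r_0-2$ and $U\in K$. Let $\chi(\xi)\in[0,1]$ be smooth, supported in $\{|\xi|<r_0\}$ and equal to $1$ for $|\xi|\le r_0-1$. We call $\mathbb D:=\{|\xi|<r_0\}\times B$ the \emph{window}.

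Choose an orthonormal basis $(e_k)$ of $L^2(\mathbb D)$ in $C^\infty_c(\mathbb D)$, with $e_k=\xi_k\,e_0(|\xi|,|\eta|)$ for $1\le k\le m$ and some $e_0\ge0$. For an integer $k_0>m$ put
\[
\pi(u):=\Bigl(\int ue_k\,d\xi\,d\eta\Bigr)_{1\le k\le k_0},\qquad Y:=\{y\in\R^{k_0}\mid y_1=\dots=y_m=0\}.
\]
For $U\in K$, monotonicity in $|\xi|$ shows that $\pi(U(\cdot-\xi_0))\in Y$ only for $\xi_0=0$. It also shows that $(\int e_k\partial_{\xi_l}U)_{k,l\le m}$ is a nonzero multiple of the identity.

For a $\delta$-admissible $X$ let $\mathbb D_i$ be the window translated to $x_i$, and let $\pi_i(u):=\pi(u(x_i+\cdot))$, computed in coordinates. Let $J_X$ be the energy functional on $H^1_0(\Omega_R)$ with nonlinearity
\[
f_X(x,u):=f_0(u)+\sum_i\chi(\xi-x_i)(f(u)-f_0(u)).
\]
By Rellich's theorem, $\|v\|_{L^2(\mathbb D)}/\|v\|_{H^1(\mathbb D)}$ is as small as we wish on $\ker\pi$ if $k_0$ is large. Using \eqref{coer}, we fix $k_0$ so that, for small $\delta$,
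\begin{equation}\label{convex}
Q(v)-(\nu_1^2+2\kappa)\int v^2-\|f'\|_\infty\sum_i\int_{\mathbb D_i}v^2\ge c_0\|v\|_{H^1}^2\quad\text{if all }\pi_i(v)=0,
\end{equation}
with $c_0>0$. Thus $J_X$ is uniformly convex on each affine space $\{\pi_i(u)=y_i\text{ for all }i\}$. It has there a unique critical point $u=u(X,y)$, which is its minimizer. By the implicit function theorem $u(X,y)$ is $C^1$, the function $\Phi(X,y):=J_X(u(X,y))$ is $C^2$, and
\[
J_X'(u)=\sum_i\alpha_i\cdot\pi_i,\qquad\alpha_i=\nabla_{y_i}\Phi .
\]
The same construction on $\LL$, with a single window at $0$, yields functions $u_y$ and $\phi(y)$ of $y\in\R^{k_0}$. For $U\in K$ we have $U=u_{\pi(U)}$ and $\nabla\phi(\pi(U))=0$.

In the next two lemmas all the $y_i$ range over a fixed bounded set.

\begin{lemma}\label{decay}
For small $\delta$ we have $|\alpha_i|\le C$, $\|u\|_{C^{1,1/2}}\le C$ and
\begin{equation}\label{dec}
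|u(x)|+|\nabla u(x)|\le Ce^{-\nu\dist(x,X)} .
\end{equation}
The corresponding estimates hold for $u_y$.
\end{lemma}

\begin{proof}
Write $u=u_0+v$ with $u_0:=\sum y_{ik}e_k(\cdot-x_i)$, so that $\pi_i(v)=0$. Write $f_X(x,u)=\mathsf Vu$. Then $|\mathsf V|\le\kappa$ outside the windows, and $|\mathsf V|\le\kappa+\|f'\|_\infty$ inside.

Let $\Pi:\R^N\to\R^N$ collapse the ball of radius $2r_0+2$ around each $x_i$ to its center, be the identity outside the balls of radius $1/(2\delta)$, and interpolate linearly along rays. Then $|\Pi-\mathrm{id}|\le C$, and the Lipschitz constant of $\Pi$ tends to $1$ as $\delta\to0$. For $x\in\Omega_R$ the weight $\psi:=-\nu_1|\Pi(\cdot)-x|$ is constant on each window, and $|\nabla\psi|^2\le\nu_1^2+\kappa$. Hence $e^\psi v$ and $e^{2\psi}v$ have vanishing moments. Testing the equation with $e^{2\psi}v$ and using \eqref{agmon} and \eqref{convex}, we get
\[
\|e^\psi v\|_{H^1}^2\le C\sum_ie^{-2\nu_1|x-x_i|}\le Ce^{-2\nu\dist(x,X)} .
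\]
The last inequality holds because the $x_i$ are $1$-separated in $\R^N$. It follows that $\alpha_{ik}=J_X'(u)[e_k(\cdot-x_i)]$ is bounded. Local $W^{2,p}$ estimates give the rest.
\end{proof}

\begin{lemma}\label{local}
Fix $r>0$. As $\delta\to0$, uniformly in $n$, $i$, $X$ and $y$,
\begin{gather*}
\|u(x_i+\cdot)-u_{y_i}\|_{W^{1,\infty}(\{|\xi|<r\}\times B)}\to0,\qquad\nabla_{y_i}\Phi-\nabla\phi(y_i)\to0,\\
D_y^2\Phi[\dot y,\dot y]\le\sum_i\bigl(\phi''(y_i)[\dot y_i,\dot y_i]+o(1)|\dot y_i|^2\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
Consider a sequence with $\delta\to0$ and $y_i\to\bar y$. By Lemma~\ref{decay} and admissibility, a subsequence of $u(x_i+\cdot)$ converges locally in $W^{1,\infty}$. The limit belongs to $H^1_0(\LL)$ and is a constrained critical point with moments $\bar y$. So it is $u_{\bar y}$, and the multipliers converge as well.

Next, $D_y^2\Phi[\dot y,\dot y]$ is the minimum of $J_X''(u)[v,v]$ subject to $\pi_i(v)=\dot y_i$, and similarly for $\phi$. Cut off the minimizers for $\phi''(y_i)[\dot y_i,\dot y_i]$ at a large radius and move them to $x_i$. They keep their moments and have disjoint supports. Their sum is a competitor which gives the inequality.
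\end{proof}

We now fix small neighborhoods $\cO^\pm$ of $\pi(K^\pm)$ in $\R^{k_0}$. For the rest of this section $y_i\in\cO^{\sigma_i}$ and $\delta$ is small. By the two lemmas, $u$ is close to an element of $K^{\sigma_i}$ near $x_i$, it is small far from $X$, and the $\alpha_i$ are small. Consequently:
\begin{enumerate}
\item[(i)] None of the changes made in $f$ is active, and $J_X=J$ at all functions uniformly close to $u$.
\item[(ii)] The matrices $(\int e_k(\cdot-x_i)\partial_{\xi_l}u)_{k,l\le m}$ have uniformly bounded inverses.
\item[(iii)] If $|q|\le Ce^{-\nu'|\xi|}$ and $q=f(u)(x_i+\cdot)+\sum_k\alpha_{ik}e_k$ on a large fixed ball, then $\sigma_iA_q(\omega)\ge1/C$ for all $\omega$.
\end{enumerate}
For (iii) note that $A_q$ is close to $A_{f(U)}$ for some $U\in K^{\sigma_i}$, and use (H3). By (i), only the constraints contribute to the derivative in $X$:
\begin{equation}\label{dX}
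\nabla_{x_i}\Phi=-\sum_k\alpha_{ik}\int e_k(\cdot-x_i)\nabla_\xi u\,d\xi\,d\eta .
\end{equation}

Finally, let $V(\xi)$ be a smooth vector field equal to a constant $v_i$ near each $\mathbb D_i$, and vanishing near the boundary of the coordinate domain. Put $\Theta_t(\xi,\eta):=(\xi+tV(\xi),\eta)$. The function $u\circ\Theta_t^{-1}$ has moments $y$ with respect to $X+tv$. Hence
\begin{equation}\label{inner}
\Phi(X+tv,y)\le J(u\circ\Theta_t^{-1})\quad\text{for small }|t|,\text{ with equality at }t=0 .
\end{equation}

\subsection{The case of a curve}

Here the signs are arbitrary. We put $\sigma_{n+1}:=\sigma_1$ if $\Gamma$ is closed, and $\sigma_0:=-\sigma_1$, $\sigma_{n+1}:=-\sigma_n$ otherwise.

\begin{proposition}\label{press}
Let $m=1$. If $R$ and all gaps are large enough, there are numbers $\tau_j$ such that
\[
C^{-1}e^{-\mu d_j}\le-\sigma_j\sigma_{j+1}\tau_j\le Ce^{-\mu d_j},\qquad
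\Bigl|\sum_{i=j+1}^k\partial_{x_i}\Phi-(\tau_k-\tau_j)\Bigr|\le\frac CR\quad\text{for }j<k .
\]
\end{proposition}

\begin{proof}
Let $S$ be the stress of $u$, computed in the coordinates. For each $j$ choose a smooth function $0\le b_j\le C$ with integral $1$, supported within distance $1$ of $(x_j+x_{j+1})/2$. In the open-ended case we take the support inside $(0,\ell R)$. Use \eqref{inner} with $V'=b_j-b_k$, so that $V=1$ on the windows $j+1,\dots,k$ and $V=0$ on the others.

Change variables by $\Theta_t$ in $J(u\circ\Theta_t^{-1})$. By \eqref{G1} the total variation of the metric in $\xi$ is $O(1/R)$, and $u,\nabla u$ are bounded. So replacing $G\circ\Theta_t$ by $G$ costs $O(|t|/R)$, independently of the number of bumps moved. The remaining dependence on $t$ is confined to the support of $V'$, where $G=I+O(1/R)$. Thus
\[
J(u\circ\Theta_t^{-1})=J(u)+t\int(b_j-b_k)S+O(|t|/R)+O(t^2).
\]
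Using both signs of $t$, we obtain
\begin{equation}\label{block}
\sum_{i=j+1}^k\partial_{x_i}\Phi=\int b_jS-\int b_kS+O(1/R).
\end{equation}

Extend $u$ to $\LL$, periodically in the closed case and by repeated odd reflection otherwise. This produces centers $x_i$, $i\in\mathbb Z$. For arcs of $R\Gamma$ of length $t$ the chord is at least $\min\{t,\nu^{-1}\log R\}-1$. So by \eqref{G1}, \eqref{dec} and (H2),
\[
(-\Delta+\lambda)u=\sum_iq_i(\cdot-x_i)+h_0+\operatorname{div}h,\qquad|h_0|+|h|\le C/R .
\]
Here $q_i$ consists of the multiplier term at $x_i$ and of $f(u)$, restricted to the points which are nearest to $x_i$ and within $\nu^{-1}\log R$ of it. The sources at reflected centers are the odd reflections of these. We have $|q_i|\le Ce^{-\nu'|\xi|}$, and (iii) applies.

Let $\tilde u:=\sum_i(\cG q_i)(\cdot-x_i)$, let $\tilde S$ be its stress, and put $\tau_j:=-\int b_j\tilde S$. By \eqref{ul}, $\int b_jS=-\tau_j+O(1/R)$. If all gaps are at least $L$, the terms of $\tilde u$ with $i\ne j,j+1$ are $O(e^{-\mu L}e^{-\mu d_j/2})$ in $C^1$ on the support of $b_j$. So for large $L$ the bounds on $\tau_j$ follow from \eqref{neck} and (iii). Now use \eqref{block}.
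\end{proof}

\subsection{The case of a closed geodesic}

Let $m\ge2$, $h:=\ell/n$ and $d:=Rh$. For $n$-periodic sequences $v=(v_i)$ put $v_i':=(v_{i+1}-v_i)/h$ and
\[
\|v\|_{1,\infty}:=\max_i(|v_i|+|v_i'|),\qquad\|v\|_{1,1}:=h\sum_i(|v_i|+|v_i'|).
\]
We call $X=(Rp_i)$, $p_i=(s_i,\zeta_i)$, a \emph{$\rho$-chain} if
\[
h_i:=s_{i+1}-s_i\in[0.9h,1.1h],\qquad\sum_{i=1}^nh_i=\ell,\qquad\|\zeta\|_{1,\infty}\le4\rho .
\]
Put $l_j:=|p_{j+1}-p_j|_{g(p_j)}=h_j(1+O(\rho))$ and $\omega_j:=(p_{j+1}-p_j)/l_j$. As a function of the $p_i$, the length $l_j$ has derivative
\begin{equation}\label{dl}
Dl_j[v]=g(p_j)\omega_j\cdot(v_{j+1}-v_j)+\tfrac12l_j\,\partial_{v_j}g(p_j)(\omega_j,\omega_j).
\end{equation}

\begin{proposition}\label{force}
There is $C>0$ with the following property. For each small $\rho$ there is $d_*$, and for each $d^*>d_*$ there is $R_0$, such that this holds for $R\ge R_0$ and $d\in[d_*,d^*]$. If $X$ is a $\rho$-chain, the signs alternate, and $\alpha_{ik}=0$ for all $i$ and all $k>m$, then there are $\tau_j$ with $C^{-1}\le\tau_j/W(Rl_j)\le C$ and
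\[
\Bigl|D_X\Phi[v]+\sum_j\tau_jDl_j[v]\Bigr|\le\rho^2\,\tau\,\|v\|_{1,1}\quad\text{for all }v,\qquad\tau:=\max_j\tau_j .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the derivative in terms of fluxes.} Let $\bar x_j:=(x_j+x_{j+1})/2$. Define $t_j(\xi)$ as $g(p_j)\omega_j\cdot(\xi-\bar x_j)$ for $|\xi-\bar x_j|\le2d$, and as the first coordinate of $\xi-\bar x_j$ for $|\xi-\bar x_j|\ge3d$. In between, interpolate with a cutoff function of scale $d$. Put $\beta_j:=\beta(t_j)$, where $\beta$ is smooth and increases from $0$ to $1$ on $[-1,1]$. The layers $\{|t_j|\le1\}$ are disjoint and avoid the windows, and the functions $\varphi_i:=\beta_{i-1}-\beta_i$ form a partition of unity.

Use \eqref{inner} with $V=\sum\varphi_iv_i$, cut off in the region $|\zeta|\ge\rho_0/2$, where $u$ is exponentially small in $R$. Let $T^b_a=e\delta^b_a-\partial_au\nabla^bu$ be the stress-energy tensor for the metric $G$, with $e$ the energy density. Differentiating at $t=0$ gives
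\[
D_X\Phi[v]=\int\bigl(T^b_a\partial_bV^a+\tfrac12T^{bc}V^a\partial_aG_{bc}\bigr)\,d\mathrm{vol}.
\]
Define $(\mathsf F_j)_a:=\int T^b_a\partial_b\beta_j$ and $\mathsf M_i^{bc}:=\int\varphi_iT^{bc}$, with indices in the $\xi$ directions and integrals over $|\zeta|<\rho_0/2$. By \eqref{G2} and \eqref{dec},
\begin{equation}\label{FM}
D_X\Phi[v]=\sum_j\mathsf F_j\cdot(v_{j+1}-v_j)+\frac1{2R}\sum_i\mathsf M_i:\partial_{v_i}g(p_i)+O(R^{-1})\|v\|_{1,1},
\end{equation}
where the constant in the error may depend on $d^*$.

Put $D_j:=Rl_j$ and $\tau_j:=-\mathsf F_j\cdot\omega_j$. We claim that
\begin{equation}\label{claim}
\begin{gathered}
\tau_j\asymp W(D_j),\qquad\mathsf F_j=-\tau_j\bigl(g(p_j)\omega_j+o(1)\bigr),\\
\mathsf M_i=-\frac12\sum_{j=i-1}^i\tau_jD_j\bigl(\omega_j\otimes\omega_j+o(1)\bigr),
\end{gathered}
\end{equation}
where $o(1)\to0$ if first $R\to\infty$ and then $d\to\infty$. Inserting \eqref{claim} in \eqref{FM} and comparing with \eqref{dl} proves the proposition. Note here that $\tau$ is bounded below for $d\le d^*$, and that replacing $\partial_{v_{j+1}}g(p_{j+1})$ by $\partial_{v_j}g(p_j)$ costs only $O(h)\tau\|v\|_{1,1}$.

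\emph{Step 2: passage to a flat chain.} The claim involves at most two consecutive gaps. Translate $x_i$ to $0$ and let $R\to\infty$ along a sequence with $d$ bounded. After passing to a subsequence, $G$ tends to a constant metric. A linear change of $\xi$, which is $O(\rho)$-close to the identity, makes that metric Euclidean. By Lemma~\ref{decay}, $u$ converges in $C^1_{\rm loc}$, and the integrals $\mathsf F_j,\mathsf M_i$ converge by dominated convergence.

So it suffices to prove \eqref{claim} for these limits, uniformly as $d\to\infty$. They are functions $u$ on $\LL$, with centers $x_i$, $i\in\mathbb Z$, that satisfy \eqref{dec} and solve the flat equation with multiplier terms. For them $\mathsf F_j=\int S\nabla\beta_j$ and $\mathsf M_i=\int\varphi_iS$. Split the right-hand side of the equation according to the nearest center. By \eqref{ul}, $u=\sum_i(\cG q_i)(\cdot-x_i)$, where $|q_i|\le Ce^{-\nu'|\xi|}$ and $\sigma_iA_{q_i}\ge1/C$ as in (iii).

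\emph{Step 3: the flat estimate.} Consider the $j$th layer. On its part outside the ball of radius $2d$ around $\bar x_j$, all centers are at distance at least $0.9|\xi-\bar x_j|$. By \eqref{dec} this part contributes $O(e^{-3\nu d})=o(W(D_j))$ to $\mathsf F_j$.

Inside that ball the layer is the slab $|(\xi-\bar x_j)\cdot\omega_j|\le1$. There each center $x_i$ with $i\ne j,j+1$ is farther from $\xi$ than $x_j$ is, by at least $c|i-j|d$. Their total contribution to $u$ and $\nabla u$ is therefore $o(W(|\xi-x_j|))$, and
\[
|S|\le CW(|\xi-x_j|)^2\le CW(D_j/2)^2e^{-c|\xi-\bar x_j|^2/d}.
\]
Also $W(|\xi-x_j|)\asymp W(D_j/2)$ for $|\xi-\bar x_j|\le\sqrt d$, and $W(D/2)^2D^{(m-1)/2}\asymp W(D)$. So the region $|\xi-\bar x_j|>D_j^{2/3}$ is negligible. In the rest of the slab \eqref{neck} applies, with $a_1a_2<0$. This proves the first line of \eqref{claim}, and also
\begin{equation}\label{mom}
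\int|S|\,|\nabla\beta_j|\,|\xi-\bar x_j|=O(\sqrt d\,\tau_j).
\end{equation}

Apply \eqref{div} with $V$ equal to $\varphi_i$ times a constant vector. Only the multipliers $\alpha_{ik}$ with $k\le m$ are present, so (ii) gives $|\alpha_i|\le C(\tau_{i-1}+\tau_i)$. Now apply \eqref{div} with $V=\varphi_iH(\xi-x_i)$, where $H$ is a matrix of norm $1$. By \eqref{mom},
\[
\mathsf M_i:H=\mathsf F_i\cdot H(\bar x_i-x_i)-\mathsf F_{i-1}\cdot H(\bar x_{i-1}-x_i)+O\bigl(\sqrt d\,(\tau_{i-1}+\tau_i)\bigr).
\]
Since $\bar x_i-x_i=\frac12D_i\omega_i$ and $\bar x_{i-1}-x_i=-\frac12D_{i-1}\omega_{i-1}$, the second line of \eqref{claim} follows.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{The finite dimensional reduction}

We first describe $\phi$ near $\pi(K^\sigma)$. We fix $\sigma=+$, and write $c$ for the energy on $K^+$. The other sign is treated in the same way.

\begin{lemma}\label{sigma}
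There are $k_1\ge1$, a $C^1$ submanifold $\Sigma\subset Y$ of codimension $k_1$ containing $\pi(K^+)$, and a smooth family of linear maps $E(y):\R^{k_1}\to Y$, such that:
\begin{enumerate}
\item[(a)] For $z\in\Sigma$ we have $\phi'(z)E(z)=0$, the form $E(z)^T\phi''(z)E(z)$ is negative definite, and $Y=T_z\Sigma\oplus\operatorname{range}E(z)$.
\item[(b)] $\phi=c$ on $\pi(K^+)$, and $\phi>c$ on the rest of $\Sigma$.
\item[(c)] Under \emph{(N)} or \emph{(A)}, $\phi|_\Sigma$ has regular values $b>c$ arbitrarily close to $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\in K^+$ and $y=\pi(U)$. Take a negative direction of $J''(U)$ and add a combination of the $\partial_{\xi_k}U$ to make its moments lie in $Y$. This shows that $\phi''(y)|_Y$ has a negative direction. In each case below we define $E$, and let $\Sigma$ be the intersection of $\{z\in Y\mid\phi'(z)E(z)=0\}$ with a small neighborhood of $\pi(K^+)$. Then (a) follows from the implicit function theorem.

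Assume (N). Let $e$ lie in the kernel of $\phi''(y)|_Y$, and put $v:=D_yu_y\,e$. Then $J''(U)v$ is a combination of $e_1,\dots,e_m$. Testing with the $\partial_{\xi_k}U$ shows that it vanishes. So $v$ is a combination of the $\partial_{\xi_k}U$, and $\pi(v)=e\in Y$ forces $e=0$. Thus $\phi''(y)|_Y$ is nondegenerate. Let $E$ be a constant isomorphism onto its negative eigenspace. Then $T_y\Sigma$ is the positive eigenspace, and (b) and (c) follow.

Now let $K^+$ be given by Proposition~\ref{ground}. Near $\pi(K^+)$ we have $\phi(z)=\hat J(u_z)$. By part (c) of that proposition, for every negative direction $e$ the points $u_{y\pm te}$, $t>0$ small, lie on different sides, one in $\cA$ and one in $\cB$. So $e$ cannot be joined to $-e$ through negative directions, and $\phi''(y)|_Y$ has exactly one negative eigenvalue. The unit eigenvector pointing into $\cB$ depends continuously on $y\in\pi(K^+)$, because $\cB$ is open. Let $E$ be a smooth approximation of it, defined on $Y$, and let $k_1=1$.

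There is $t_1>0$ such that, for $z\in\Sigma$ near $y$, the path $t\mapsto u_{z+tE(z)}$, $|t|\le t_1$, runs from $\cA$ to $\cB$, and its energy has a strict maximum at $t=0$. Hence $\phi(z)\ge c$. If equality holds, then $u_z\in\overline\cA\cap\overline\cB$ is a translate of an element of $K^+$. It is centered, since $z\in Y$. This proves (b).

Assume finally (A). By (a), critical points of $\phi|_\Sigma$ are critical for $\phi|_Y$. So (c) follows from Sard's theorem, once we know that $\phi$ is $C^\infty$ near $y$. Let $\mathcal X$ be the space of continuous functions on $\LL$ with finite norm $\sup|v|/U$, and let $\mathcal Y:=\{q\mid\sup e^{\nu'|\xi|}|q|<\infty\}$. By Lemma~\ref{tail} and Hopf's lemma, $U\asymp W(1+|\xi|)(1-|\eta|)$. Lemma~\ref{tail} then shows that $\cG:\mathcal Y\to\mathcal X$ is bounded. It is compact: a bounded sequence $q_k$ has a subsequence for which $A_{q_k}$ converges uniformly and $\cG q_k$ converges in $C^1_{\rm loc}$.

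By (A), $|f^{(k)}(u)|U^k\le C_kU^{p_1}$ for $\|u-U\|_{\mathcal X}\le1/2$. So $u\mapsto f(u)$ is $C^\infty$ from a neighborhood of $U$ in $\mathcal X$ into $\mathcal Y$. Consider the system
\[
u=\cG\Bigl(f(u)+\sum_k\alpha_ke_k\Bigr),\qquad\pi(u)=z .
\]
Its linearization at $(u,\alpha)=(U,0)$ is a compact perturbation of the identity on $\mathcal X\times\R^{k_0}$, and it is injective by \eqref{convex}. Hence the system has a solution depending smoothly on $z$ near $y$. By uniqueness this solution is $(u_z,\nabla\phi(z))$.
\end{proof}

After shrinking $\Sigma^\pm$, the sets $Z^\pm:=\{z\in\Sigma^\pm\mid\phi(z)\le b^\pm\}$ are compact for $b^\pm>c^\pm$ close to $c^\pm$. They shrink to $\pi(K^\pm)$ as $b^\pm\downarrow c^\pm$. Given $\eps>0$, choose $b^\pm$ and $t_0>0$ so that the following holds for $z$ near $Z^\pm$ and $|t|\le t_0$. The map $(z,t)\mapsto z+E(z)t$ is a local diffeomorphism into $Y$, the function $\phi(z+E(z)t)$ is uniformly concave in $t$, and $z+E(z)t$ lies in $\cO^\pm$ and is as close to $\pi(K^\pm)$ as $\eps$ requires below. For $z_i$ near $Z^{\sigma_i}$ define
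\[
\Psi(X,z):=\max_{|t_1|,\dots,|t_n|\le t_0}\Phi\bigl(X,(z_i+E(z_i)t_i)_i\bigr).
\]

\begin{lemma}\label{red}
For small $\delta$ the maximum is attained at a unique interior point $y$, the function $\Psi$ is $C^1$, and $D_X\Psi=D_X\Phi(X,y)$. As $\delta\to0$,
\begin{equation}\label{dz}
D_{z_i}\Psi=D(\phi|_\Sigma)(z_i)+o(1).
\end{equation}
If $D_z\Psi=0$, then $\alpha_{ik}=0$ for $k>m$. If also $D_X\Psi=0$, then $u(X,y)$ solves \eqref{P} and satisfies \eqref{close}.
\end{lemma}

\begin{proof}
By Lemma~\ref{local}, $\Phi$ is strictly concave in $(t_1,\dots,t_n)$, and
\[
t_i\cdot\nabla_{t_i}\Phi\le-c_1|t_i|^2+o(1)|t_i|,\qquad c_1>0 .
\]
At the maximum the left side is nonnegative, so $t_i=o(1)$ for each $i$. Thus the maximum point is interior, and the derivatives of $\Psi$ are the partial derivatives of $\Phi$ there. This gives \eqref{dz}.

If $D_z\Psi=0$, then each $\alpha_i=\nabla_{y_i}\Phi$ is orthogonal to $Y$. If also $D_X\Psi=0$, then \eqref{dX} and (ii) give $\alpha_i=0$. By (i), $u$ solves \eqref{P}.

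Choose $U^i\in K^{\sigma_i}$ with $\pi(U^i)$ nearest to $y_i$. For fixed $r$, Lemma~\ref{local} and admissibility make $u-\sum_jU^j_{x_j}$ as small as we wish in $L^\infty\cap H^1$ on each ball $B_r(x_i)$. Outside these balls, $u$, the sum and their gradients are $O(e^{-\nu\dist(x,X)/2})$. Choosing first $r$, then $b^\pm$ and $t_0$, and then $\delta$, we obtain \eqref{close}.
\end{proof}

\subsection{The proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $\eps$ is small. Fix $L$ so large that Lemma~\ref{red} and Proposition~\ref{press} apply when $R\ge L$ and all gaps are at least $L$. Let $R\ge\Lambda n$, with $\Lambda$ much larger than $L$. Let $(X,z)$ minimize $\Psi$ on the nonempty compact set defined by $d_j\ge L$ and $z_i\in Z^{\sigma_i}$.

Replace a single $z_i$ by a point of $\pi(K^{\sigma_i})$, and call the result $z'$. Let $y'$ be the maximum point defining $\Psi(X,z')$. Let $y''$ be $y'$ with its $i$th entry replaced by $z_i$. Then $\Phi(X,y'')\le\Psi(X,z)$. Integrating the gradient estimate of Lemma~\ref{local} in the $i$th entry gives
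\[
0\le\Psi(X,z')-\Psi(X,z)\le\Phi(X,y')-\Phi(X,y'')\le c^{\sigma_i}-\phi(z_i)+o(1).
\]
So $\phi(z_i)<b^{\sigma_i}$ if $L$ is large. Hence $D_z\Psi=0$.

Let $d_k$ be a largest gap, so that $d_k\ge\ell R/n>L$. Given $j\ne k$, we may move all bumps between these two gaps so as to enlarge $d_j$ and reduce $d_k$. This cannot decrease $\Psi$. The signs alternate, so Proposition~\ref{press} gives $0<\tau_j\le\tau_k+C/R$. Thus
\[
e^{-\mu d_j}\le C\bigl(e^{-\mu\ell R/n}+R^{-1}\bigr),
\]
which is \eqref{gaps}. The constant does not depend on $L$ or $\eps$. For large $\Lambda$ all gaps therefore exceed $L$, and $D_X\Psi=0$. Lemma~\ref{red} yields the solution $u$.

It remains to count its nodal domains. Each of them contains a point where $|u|>\delta_0$. Otherwise the restriction $v$ of $u$ to that domain would satisfy $Q(v)\le\kappa\int v^2$, contrary to \eqref{coer}. Such a point lies in one of the $n$ sets $\{|U^i(\cdot-x_i)|>\delta_0/2\}$, taken in coordinates. These sets are connected and contain no zero of $u$. So there are at most $n$ nodal domains. On the other hand, Hopf's lemma and Lemma~\ref{local} show that $u$ has the strict sign $\sigma_i$ on the whole cross section $\{x_i\}\times B$. Two such sections of the same sign are separated by sections of the opposite sign. So there are at least $n$ nodal domains.
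\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\eps_0$ is small, then $R$ is large, $y_i:=\pi_i(u)\in\cO^{\sigma_i}$, and $f_X(x,u)=f(u)$. By uniqueness $u=u(X,y)$, with all multipliers zero. So $D_X\Phi=0$ by \eqref{dX}, and Proposition~\ref{press} gives $|\tau_j-\tau_k|\le C_1/R$ for all $j,k$.

A smallest gap satisfies $d_j\le\ell R/n\le\mu^{-1}\log R-C$. Hence $|\tau_j|\ge2C_1/R$ if $C$ is large, and $\frac12\le\tau_k/\tau_j\le\frac32$ for all $k$. It follows that the gaps differ by bounded amounts, and that $\sigma_k\sigma_{k+1}$ does not depend on $k$. For an open-ended curve $\sigma_0\sigma_1=-1$, so the signs alternate.
\end{proof}

\subsection{The proof of Theorem \ref{T3}}

Put $\mathcal L(s,\zeta,\zeta'):=|(1,\zeta')|_{g(s,\zeta)}$. At $\zeta=\zeta'=0$ we have $\mathcal L_{\zeta'}=0$ and $\mathcal L_{\zeta'\zeta'}=I$. We also have $\mathcal L_\zeta=0$, because $\gamma$ is a geodesic. The second variation $\cI$ of $\int\mathcal L\,ds$ at $0$ is nondegenerate on periodic $H^1$ functions, by hypothesis. For $\theta\in\R/\ell\mathbb Z$, let $\cI_\theta$ be the Hessian at $0$ of the discrete length
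\[
(\zeta_i)\mapsto h\sum_{i=1}^n\mathcal L(\theta+ih,\zeta_i,\zeta_i').
\]

\begin{lemma}\label{jacobi}
For large $n$ there is an $\cI_\theta$-orthogonal splitting $\zeta=\zeta^++\zeta^-$ of $\R^{(m-1)n}$, smooth in $\theta$, such that $\cI_\theta$ is positive definite on the first summand and negative definite on the second. Moreover,
\[
\|\zeta^\pm\|_{1,\infty}\le C\|\zeta\|_{1,\infty},\qquad\|\zeta\|_{1,\infty}\le C\|\zeta\|_*,\quad\text{where }\|\zeta\|_*:=\sup_{\|v\|_{1,1}\le1}\cI_\theta(\zeta,v).
\]
\end{lemma}

\begin{proof}
Identify sequences with their piecewise linear interpolants. Then $\cI_\theta(\zeta,v)$ is $\int\zeta'\cdot v'$ plus Riemann sums with smooth coefficients that contain at most one derivative.

Take a maximal negative subspace of $\cI$ consisting of smooth functions, and sample it at the points $\theta+ih$. This is the second summand, and the first is its $\cI_\theta$-orthogonal complement. The Gram matrix of a sampled basis converges to a negative definite matrix, so the projections are uniformly bounded. Suppose that, along a sequence $n\to\infty$, the first summand contained $\zeta$ with $\|\zeta\|_{L^2}=1$ and $\cI_\theta(\zeta,\zeta)\le0$. These $\zeta$ are bounded in $H^1$. A weak limit would be nonzero, $\cI$-orthogonal to the negative subspace, and satisfy $\cI\le0$. This contradicts nondegeneracy.

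Test $\cI_\theta(\zeta,\cdot)$ with a constant vector times the indicator of a block of indices, and sum by parts in the lower order terms. This gives $|\zeta_j'-\zeta_k'|\le C(\|\zeta\|_*+\|\zeta\|_\infty)$. Since $\sum\zeta_j'=0$, we get $\|\zeta\|_{1,\infty}\le C(\|\zeta\|_*+\|\zeta\|_\infty)$. If the last inequality of the lemma failed along a sequence $n\to\infty$, a normalized subsequence would thus converge uniformly, and weakly in $H^1$, to a nonzero element of the kernel of $\cI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose $b^\pm$ to be regular values, by Lemma~\ref{sigma}(c). Then choose $\rho$ small, $d_*\ge1/\rho$ large, and $R_0$ large, so that Lemmas~\ref{red} and~\ref{jacobi} and Proposition~\ref{force} apply. Let $|\cdot|_n$ be a norm, smooth away from $0$, with $\frac12\|\cdot\|_{1,\infty}\le|\cdot|_n\le\|\cdot\|_{1,\infty}$. Describe a chain by $\theta:=s_1-h$, the steps $h_j$, and $\zeta$. Let $\cW$ be the compact set of pairs $(X,z)$ with
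\[
0.9h\le h_j\le1.1h,\quad\sum h_j=\ell,\qquad z_i\in Z^{\sigma_i},\qquad|\zeta^+|_n\le\rho,\quad|\zeta^-|_n\le\rho .
\]
These configurations are $\rho$-chains. Let $\cW_0\subset\cW$ be the face $|\zeta^+|_n=\rho$.

Call a tangent vector at a point of $\cW$ \emph{good} if it decreases $\Psi$ strictly, points strictly outward across $\cW_0$ if the point lies on $\cW_0$, and points strictly inward across every other face through the point. We claim that there is a good vector at every noncritical point. It suffices to satisfy the conditions on the faces weakly. Indeed, we can then add a small multiple of the vector
\[
\dot\theta=0,\qquad\dot h_j=h-h_j,\qquad\dot z_i=-\nabla(\phi|_\Sigma)(z_i),\qquad\dot\zeta=\zeta^+-\zeta^-,
\]
which satisfies them strictly. There are three cases.

\emph{Case 1: $D_{z_i}\Psi\ne0$ for some $i$.} Move $z_i$ along $-\nabla_{z_i}\Psi$. If $z_i\in\partial Z^{\sigma_i}$, this vector points inward by \eqref{dz}, since $b^{\sigma_i}$ is a regular value.

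In the remaining cases $D_z\Psi=0$. Then no $z_i$ is a boundary point, again by \eqref{dz}, and Proposition~\ref{force} applies. Let $\tau_j=\tau$ be the largest flux and $\tau_k$ the smallest.

\emph{Case 2: $\tau_k<(1-C_1\rho)\tau$, where $C_1$ is a large constant.} Some step is at most $h$, and some step is at least $h$. Since $\tau_i\asymp W(Rl_i)$ and $d\ge1/\rho$, it follows that $h_j\le h(1+C\rho)$ and $h_k\ge h(1-C\rho)$. So we may take $\dot h_j=1$ and $\dot h_k=-1$, keeping $\theta$, $\zeta$, $z$ and the other steps fixed. This variation $v$ has $\|v\|_{1,1}\le C$. As $\partial_sg=O(\rho)$ on the chain, \eqref{dl} gives
\[
D_X\Psi[v]=\tau_k-\tau_j+O(\rho\tau)<0 .
\]

\emph{Case 3: all $\tau_i$ equal $\tau(1+O(\rho))$.} Then the lengths $Rl_i$ differ by $O(1)$. Hence
\begin{equation}\label{equi}
h_i=h(1+O(\rho)),\qquad s_i=\theta+ih+O(\rho),
\end{equation}
and the constraints on the steps are not active. We have $l_i=h_i\mathcal L(s_i,\zeta_i,h\zeta_i'/h_i)$, and the first derivatives of $\mathcal L$ in its last two arguments vanish at $0$. So for variations $v$ of $\zeta$ alone, Taylor's formula and Proposition~\ref{force} give
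\[
D_X\Psi[v]=-\tau\bigl(\cI_\theta(\zeta,v)+O(\rho^2)\|v\|_{1,1}\bigr).
\]
By Lemma~\ref{jacobi} the right side equals $-\tau\cI_\theta(w,v)$ for some $w$ with $\|w-\zeta\|_{1,\infty}\le C\rho^2$.

If $|\zeta^+|_n=\rho$ or $|\zeta^-|_n=\rho$, then $w\ne0$, and we take $v=w^+-w^-$. This gives $D_X\Psi[v]<0$. Since $|w^\pm-\zeta^\pm|_n\le C\rho^2<\rho$, the vector $v$ increases $|\zeta^+|_n$ if that norm equals $\rho$, and decreases $|\zeta^-|_n$ if that norm equals $\rho$. If neither norm equals $\rho$, the point is interior and any descent direction is good. The claim is proved.

Suppose that $\Psi$ has no critical point in $\cW$. Being good is an open and convex condition. Give $\Sigma^\pm$ compatible smooth structures. A partition of unity then yields a smooth vector field near $\cW$ that is good at every point of $\cW$. Along its flow $\Psi$ decreases at a uniform rate, so every orbit leaves $\cW$. Orbits leave only through $\cW_0$, and transversally, so the exit time is continuous. Thus $\cW_0$ is a deformation retract of $\cW$; this is Wa\.zewski's principle. But $(\cW,\cW_0)$ is a disc bundle with its sphere bundle, with fiber coordinate $\zeta^+$, over a nonempty compact base. By the Thom isomorphism $H_*(\cW,\cW_0;\mathbb Z_2)\ne0$, a contradiction.

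Hence $\Psi$ has a critical point in $\cW$, and Lemma~\ref{red} gives a solution of \eqref{P} satisfying \eqref{close}. At a critical point only Case 3 can occur. So \eqref{equi} and $\|\zeta\|_{1,\infty}\le4\rho$ locate the bumps as stated, if $\rho$ is small. Their mutual distances exceed $1/\eps$ by admissibility.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACP0} N. Ackermann, M. Clapp and F. Pacella, \emph{Self-focusing multibump standing waves in expanding waveguides}, Milan J. Math. \textbf{79} (2011), 221--232.
\bibitem{ACP} N. Ackermann, M. Clapp and F. Pacella, \emph{Alternating sign multibump solutions of nonlinear elliptic equations in expanding tubular domains}, arXiv:1210.4229.
\bibitem{AZ} H. Amann and E. Zehnder, \emph{Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{7} (1980), 539--603.
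\bibitem{AMW} W. Ao, M. Musso and J. Wei, \emph{On spikes concentrating on line-segments to a semilinear Neumann problem}, J. Differential Equations \textbf{251} (2011), 881--901.
\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, \emph{Inequalities for second-order elliptic equations with applications to unbounded domains. I}, Duke Math. J. \textbf{81} (1996), 467--494.
\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{Some qualitative properties of solutions of semilinear elliptic equations in cylindrical domains}, Analysis, et cetera, Academic Press, 1990, 115--164.
\bibitem{BT} J. Byeon and K. Tanaka, \emph{Multi-bump positive solutions for a nonlinear elliptic problem in expanding tubular domains}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 365--397.
\bibitem{Da} E. N. Dancer, \emph{Real analyticity and non-degeneracy}, Math. Ann. \textbf{325} (2003), 369--392.
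\bibitem{DY} E. N. Dancer and S. Yan, \emph{Multibump solutions for an elliptic problem in expanding domains}, Comm. Partial Differential Equations \textbf{27} (2002), 23--55.
\bibitem{DP} T. D'Aprile and A. Pistoia, \emph{Solutions with multiple alternate sign peaks along a boundary geodesic to a semilinear Dirichlet problem}, arXiv:1210.8019.
\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions and R. D. Nussbaum, \emph{A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. \textbf{61} (1982), 41--63.
\bibitem{DF} M. del Pino and P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 121--137.
\bibitem{Ho} H. Hofer, \emph{A geometric description of the neighbourhood of a critical point given by the mountain-pass theorem}, J. London Math. Soc. (2) \textbf{31} (1985), 566--570.
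\bibitem{JT} L. Jeanjean and K. Tanaka, \emph{A remark on least energy solutions in $\R^N$}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2399--2408.
\bibitem{PS} P. Pucci and J. Serrin, \emph{The structure of the critical set in the mountain pass theorem}, Trans. Amer. Math. Soc. \textbf{299} (1987), 115--132.
\end{thebibliography}
\end{document}
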